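\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\ve}{{\varepsilon}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Analytic capacity and projections by symmetrization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Chang--Tolsa inequality
$$\gamma(E)\geq c\,\frac{\mu(E)^2}{\int_I\|P_\theta\mu\|_2^2\,d\theta},$$
which bounds the analytic capacity of a compact set $E\subset\C$ from below in terms of the projections of a measure in an arbitrary interval of directions. The corona decomposition in the original proof is replaced by a three-point inequality for odd kernels whose reciprocal is concave on a cone. Together with the method of rotations, this also proves the version for the capacities associated with signed Riesz kernels, in every dimension and codimension.
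\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a simple proof of a theorem of Chang and Tolsa \cite{CT}. We begin with the definitions. For $E\subset\C$ compact, the {\em analytic capacity} $\gamma(E)$ is the supremum of $|f'(\infty)|$ over the analytic functions on $\C\setminus E$ which are bounded by $1$. Here $f'(\infty)=\lim_{z\to\infty}z(f(z)-f(\infty))$. We write $P_\theta$ for the orthogonal projection onto the line $e^{i\theta}\R$. If $\mu$ is a positive Borel measure, $\|P_\theta\mu\|_2$ is the $L^2$ norm of the density of its image under $P_\theta$, and is infinite if there is no such density.

Vitushkin conjectured that $\gamma(E)>0$ exactly when $P_\theta(E)$ has positive length for a set of angles of positive measure. Mattila \cite{Mattila-proj} disproved this, and Jones and Murai \cite{JM} found a set of positive capacity with almost all projections of length zero. In the other direction, Chang and Tolsa showed that large projections do force positive capacity, if their size is measured in $L^2$.

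\begin{theorem}[Chang--Tolsa]\label{teo1}
Let $I\subset[0,\pi)$ be an interval, $E\subset\C$ a compact set, and $\mu$ a Borel measure on $\C$ such that $\int_I\|P_\theta\mu\|_2^2\,d\theta>0$. Then
$$\gamma(E)\geq c\,\frac{\mu(E)^2}{\int_I\|P_\theta\mu\|_2^2\,d\theta},$$
where $c>0$ depends only on the length $|I|$.
\end{theorem}

They also obtained an analogue in $\R^d$. For an integer $0<n<d$, let $\Gamma_{d,n}(E)$ be the supremum of $|\langle T,1\rangle|$ over the real distributions $T$ supported on $E$ with $\bigl\|\frac{x}{|x|^{n+1}}*T\bigr\|_{L^\infty(\R^d)}\leq1$. Let $P_V$ be the orthogonal projection onto a subspace $V$. The Grassmannian $G(d,n)$ carries the metric $\|P_V-P_W\|$ and the invariant probability measure $\gamma_{d,n}$.

\begin{theorem}[Chang--Tolsa]\label{teo2}
Let $V_0\in G(d,n)$ and $s>0$. Let $E\subset\R^d$ be compact and let $\mu$ be a Borel measure on $\R^d$ such that $\int_{B(V_0,s)}\|P_V\mu\|_2^2\,d\gamma_{d,n}(V)>0$. Then
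$$\Gamma_{d,n}(E)\geq c\,\frac{\mu(E)^2}{\int_{B(V_0,s)}\|P_V\mu\|_2^2\,d\gamma_{d,n}(V)},$$
where $c>0$ depends only on $s$, $n$ and $d$.
\end{theorem}

In both statements the quotient is taken to be $0$ if its denominator is infinite.

The proof in \cite{CT} has three steps. First, the projections control a conical energy $\iint_{x-y\in K}|x-y|^{-n}\,d\mu\,d\mu$, where $K$ is a cone; this idea goes back to Martikainen and Orponen \cite{MO}. Second, the conical energy controls the $L^2$ norm of the Cauchy or Riesz transform. Third, known lower bounds for the capacities are applied. The difficulty lies in the second step. It is carried out by a corona decomposition on the David--Mattila lattice, followed by the estimates for such decompositions from \cite{Tolsa-bilip} and \cite{Gi}. D\k{a}browski's extension of this step \cite{Da} follows the same route.

We keep the outline of \cite{CT} and replace the second step by an elementary argument. If $k$ is an odd kernel, then $\int(k*\sigma)^2\,d\sigma$ is one third of the integral over all triangles of
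\begin{multline}\label{eqidea}
k(a)k(a+b)+k(b)k(a+b)-k(a)k(b)\\
=k(a)k(b)k(a+b)\left(\frac1{k(a)}+\frac1{k(b)}-\frac1{k(a+b)}\right),
\end{multline}
where $a$, $b$, $a+b$ are the sides. Suppose that $k$ is homogeneous of degree $-1$, and that $1/k$ is positive and concave on one of the two halves of the complement of $K$. Then \eqref{eqidea} is {\em non-positive} for the triangles with no side in $K$, so in an upper bound these triangles can be discarded. The remaining ones are estimated directly by the conical energy. Finally, every smooth odd kernel of degree $-1$ is a difference of two kernels of this special type. This settles the case $n=1$, and the general case follows by slicing.

Symmetrization over triangles is due to Melnikov \cite{Me} and Melnikov and Verdera \cite{MV}, who used it to reprove the boundedness of the Cauchy integral on Lipschitz graphs. It has been applied to other real kernels in \cite{CMPT}, to linear combinations of these with permutations of variable sign in \cite{CMT}, and to Calder\'on commutators in \cite{HMP}. What appears to be new here is the use of kernels with non-positive permutations, and the fact that they span all the kernels we need. The slicing is the method of rotations of Calder\'on and Zygmund \cite{CZ}.

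Apart from standard measure theory, the only result we quote is Theorem \ref{teocap}, which is also the third step of \cite{CT}. We use no stopping times, and we do not assume the boundedness of any singular integral, even on Lipschitz graphs. For Theorem \ref{teo1} it suffices to read Sections \ref{secprelim}, \ref{secplane}, \ref{secsym} and \ref{secgamma}.

\section{Notation and preliminaries}\label{secprelim}

\subsection{Cones and energies}
We write $A\lesssim B$ for $A\leq CB$, and we indicate in each statement what $C$ depends on. Measures are positive, $\|\mu\|$ is the total mass of $\mu$, and balls $B(x,r)$ in Euclidean space are closed. For $V\in G(d,n)$ and $0<\alpha<1$ we put
$$K(V^\perp,\alpha)=\{x\in\R^d:|P_Vx|<\alpha|x|\}.$$
Points of $\R^{1+m}$ are written $z=(t,y)$, with $t\in\R$ and $y\in\R^m$, and $\C$ is identified with $\R^{1+1}$. In this space we set
$$K_\alpha=\{z:|t|<\alpha|z|\},\qquad
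\EE_\alpha(\sigma)=\iint_{z-z'\in K_\alpha}\frac{d\sigma(z)\,d\sigma(z')}{|z-z'|}.$$

\subsection{Singular integrals and capacities}
For a kernel $k$ and $\ve>0$, let $k_\ve(x)=k(x)$ if $|x|>\ve$, and $k_\ve(x)=0$ otherwise. The truncated Cauchy and Riesz transforms $\CC_\ve\sigma$ and $\RR^n_\ve\sigma$ are the convolutions $k_\ve*\sigma$ with $k(z)=1/z$ and $k(x)=x/|x|^{n+1}$, respectively. In the plane, $|\CC_\ve\sigma|=|\RR^1_\ve\sigma|$.

\begin{theorem}\label{teocap}
Let $\sigma$ be a finite measure supported on a compact set $E\subset\R^d$. Suppose that, for some $M>0$,
$$\sigma(B(x,r))\leq Mr^n\quad\text{for all $x$ and $r$},\qquad
\sup_{\ve>0}\|\RR^n_\ve\sigma\|_{L^2(\sigma)}^2\leq M^2\|\sigma\|.$$
Then $\Gamma_{d,n}(E)\geq c(d,n)\|\sigma\|/M$. If $d=2$ and $n=1$, then also $\gamma(E)\geq c\,\|\sigma\|/M$, with $c>0$ absolute.
\end{theorem}

Dividing $\sigma$ by $M$ reduces this to the usual form, with $M=1$. The statement for $\gamma$ is Melnikov's inequality \cite{Me} combined with the identity of Melnikov and Verdera \cite{MV}; see \cite[Chapter 4]{Tolsa-book}. The one for $\Gamma_{d,n}$ is the lower bound in the characterization of this capacity by Volberg \cite{Vo} for $n=d-1$, and by Prat \cite{Pr} in general. The deeper upper bounds for the capacities are not needed.

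\subsection{Two facts about projections}
Let $\mu$ be a finite measure such that $P_V\mu$ has a density $f\in L^2(V)$. Let $B_r$ be the open ball of radius $r$ about the origin in $V$, with volume $v_nr^n$. By the inequalities of Cauchy--Schwarz and Young,
\begin{equation}\label{eqyoung}
(\mu\times\mu)\{(x,x'):|P_V(x-x')|<r\}=\int_V f\,(f*\chi_{B_r})\leq v_nr^n\,\|P_V\mu\|_2^2.
\end{equation}
The second fact is the Chebyshev argument used in \cite{CT}.

\begin{lemma}\label{lemcheb}
If $\|P_V\mu\|_2^2\leq A\|\mu\|$, then there is a measure $\sigma\leq\mu$ such that $\|\sigma\|\geq\frac12\|\mu\|$ and $P_V\sigma$ has density at most $2A$. In particular, $\sigma(B(x,r))\leq 2Av_nr^n$ for all $x$ and $r$.
\end{lemma}

\begin{proof}
Take $f$ to be Borel, and let $\sigma$ be the restriction of $\mu$ to the set $\{x:f(P_Vx)\leq2A\}$. The mass removed is $\int_{f>2A}f\leq\|f\|_2^2/(2A)\leq\frac12\|\mu\|$.
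\end{proof}

\section{From projections to cones}

The two estimates of this section were proved in \cite{CT} with the Fourier transform. We derive them from \eqref{eqyoung} and Fatou's lemma, in the spirit of the classical computation in \cite[Theorem 9.7]{Mattila-gmt}.

\subsection{The planar case}\label{secplane}

\begin{lemma}\label{lemcone1}
Let $0<\beta<\pi/2$ and $\alpha=\sin\beta$. Every finite measure $\mu$ on $\C$ satisfies
$$\EE_\alpha(\mu)\leq\int_{-\beta}^{\beta}\|P_\theta\mu\|_2^2\,d\theta.$$
\end{lemma}

\begin{proof}
Each $z\in K_\alpha$ is orthogonal to $e^{i\theta_z}$ for some $\theta_z\in(-\beta,\beta)$, and $|P_\theta z|\leq|z|\,|\theta-\theta_z|$. Hence
$$\frac1{|z|}\leq\liminf_{r\to0}\frac1{2r}\,\bigl|\{\theta\in(-\beta,\beta):|P_\theta z|<r\}\bigr|.$$
By Fatou's lemma and Fubini's theorem,
$$\EE_\alpha(\mu)\leq\liminf_{r\to0}\int_{-\beta}^\beta\frac{(\mu\times\mu)\{(z,z'):|P_\theta(z-z')|<r\}}{2r}\,d\theta,$$
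and we conclude by \eqref{eqyoung}.
\end{proof}

\subsection{The higher dimensional case}

\begin{lemma}\label{lemcone2}
Given $s>0$, there is $0<\alpha<\min(s,\frac14)$ such that, for all $V_0\in G(d,n)$ and all finite measures $\mu$ on $\R^d$,
$$\iint_{x-x'\in K(V_0^\perp,2\alpha)}\frac{d\mu(x)\,d\mu(x')}{|x-x'|^n}\lesssim\int_{B(V_0,s)}\|P_V\mu\|_2^2\,d\gamma_{d,n}(V).$$
Both $\alpha$ and the implicit constant depend only on $s$, $n$ and $d$.
\end{lemma}

\begin{proof}
As in the preceding proof, it is enough to show that
\begin{equation}\label{eqgrass}
\liminf_{r\to0}\,r^{-n}\,\gamma_{d,n}\{V\in B(V_0,s):|P_Vx|<r\}\gtrsim|x|^{-n}
\end{equation}
for $x\in K(V_0^\perp,2\alpha)$. By scaling and rotation we may assume that $|x|=1$ and $V_0=\R^n\times\{0\}$. Write $x=(u,y)\in\R^n\times\R^m$, where $m=d-n$.

For a linear map $A:\R^m\to\R^n$, let $V_A$ be the orthogonal complement of $\{(-Ay',y'):y'\in\R^m\}$. Then
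$$|P_{V_A}x|=\operatorname{dist}(x,V_A^\perp)\leq|u+Ay|.$$
The map $A\mapsto V_A$ is the standard chart of $G(d,n)$ at $V_0$, and in it $\gamma_{d,n}$ has a smooth positive density. Fix $0<\delta<1$ so that $V_A\in B(V_0,s)$ whenever the Hilbert--Schmidt norm of $A$ is less than $\delta$. On this set of maps the density is bounded below.

Let $\alpha=\min(s,\delta)/16$. Since $|u|<2\alpha$, we have $|u|/|y|<\delta/4$. Use an orthonormal basis of $\R^m$ whose first vector is $y/|y|$. For $r<\delta/4$, consider the matrices $A$ whose first column is at distance less than $r$ from $-u/|y|$, and whose other columns have total norm less than $\delta/2$. They have norm less than $\delta$, they satisfy $|u+Ay|<r$, and they form a set of Lebesgue measure $c(\delta,n,d)\,r^n$. This proves \eqref{eqgrass}.
\end{proof}

\section{The symmetrization argument}\label{secsym}

Let $\KK$ be the vector space of the functions $k:\R^{1+m}\setminus\{0\}\to\R$ which are odd, homogeneous of degree $-1$, and Lipschitz on the unit sphere. Writing $k(a)=k(a/|a|)/|a|$ and using $\bigl|\frac a{|a|}-\frac b{|b|}\bigr|\leq 2\frac{|a-b|}{|a|}$, we see that each $k\in\KK$ satisfies
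\begin{equation}\label{eqkernel}
|k(a)|\lesssim\frac1{|a|},\qquad |k(a)-k(b)|\lesssim\frac{|a-b|}{|a|\,|b|}\qquad\text{for all $a,b\neq0$.}
\end{equation}
The next result takes the place of the corona decomposition.

\begin{propo}\label{propokey}
Let $0<\alpha<1$, and let $k\in\KK$ be of class $C^2$ in $\{t>0\}$. If $\sigma$ is a finite measure on $\R^{1+m}$ such that $\sigma(B(z,r))\leq c_0r$ for all $z$ and $r$, then
\begin{equation}\label{eqkey}
\sup_{\ve>0}\|k_\ve*\sigma\|_{L^2(\sigma)}^2\lesssim c_0^2\,\|\sigma\|+c_0\,\EE_\alpha(\sigma),
\end{equation}
with a constant depending only on $k$ and $\alpha$.
\end{propo}

\subsection{Admissible kernels}
Consider the ball and the convex cone
$$S=\{v\in\R^m:\alpha^2(1+|v|^2)\leq1\},\qquad G=\{t(1,v):t>0,\ v\in S\}.$$
The nonzero vectors outside $K_\alpha$ are precisely those of $G\cup(-G)$. We call $k\in\KK$ {\em admissible} if $k(1,\cdot)$ is positive on $S$ and $1/k(1,\cdot)$ is concave on $S$. In this case $k>0$ on $G$, and
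\begin{equation}\label{eqsuper}
\frac1{k(a)}+\frac1{k(b)}\leq\frac1{k(a+b)}\qquad\text{for all $a,b\in G$.}
\end{equation}
Indeed, if $a=t(1,v)$ and $b=t'(1,v')$, then by homogeneity \eqref{eqsuper} reads
$$\frac t{k(1,v)}+\frac{t'}{k(1,v')}\leq\frac{t+t'}{k\bigl(1,\frac{tv+t'v'}{t+t'}\bigr)},$$
which is the definition of concavity.

\begin{lemma}\label{lemadm}
The estimate \eqref{eqkey} holds for every admissible kernel $k$.
\end{lemma}

\begin{proof}
Fix $\ve>0$ and consider the bounded symmetric function
$$p(z_1,z_2,z_3)=\sum_{i=1}^3\,\prod_{j\neq i}k_\ve(z_i-z_j).$$
By Fubini's theorem,
\begin{equation}\label{eqfub}
3\,\|k_\ve*\sigma\|_{L^2(\sigma)}^2=\iiint p\,d\sigma\,d\sigma\,d\sigma.
\end{equation}
Put $a=z_2-z_1$ and $b=z_3-z_2$. Since $k_\ve$ is odd,
\begin{equation}\label{eqp}
p=k_\ve(b)\,k_\ve(a+b)+k_\ve(a)\bigl(k_\ve(a+b)-k_\ve(b)\bigr).
\end{equation}
Call a pair $(z,z')$ {\em bad} if $|z-z'|\leq\ve$ or $z-z'\in K_\alpha$. We make two observations.

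\smallskip
(i) {\em If no two of the points $z_1,z_2,z_3$ form a bad pair, then $p\leq0$.} Label the points by increasing $t$ coordinate. Then $a$, $b$ and $a+b$ belong to $G$ and are longer than $\ve$. So $p$ equals \eqref{eqidea}, which is non-positive by \eqref{eqsuper}.

\smallskip
(ii) {\em For every triple, $|p|\lesssim\max(\ve,D)^{-2}$, where $D=\max_{i,j}|z_i-z_j|$.} If $D\leq\ve$, then $p=0$. Otherwise label the points so that $a$ is the shortest side. Then $|b|$ and $|a+b|$ are at least $D/2$, and the first term in \eqref{eqp} is $O(D^{-2})$. The second term vanishes if $|a|\leq\ve$. If $|a|>\ve$, no truncation occurs, and by \eqref{eqkernel} this term is $O(|a|^{-1}\cdot|a|D^{-2})=O(D^{-2})$.

\smallskip
Now fix $z_1,z_2$ and let $\rho=\max(\ve,|z_1-z_2|)$. By (ii) and the growth of $\sigma$,
$$\int|p|\,d\sigma(z_3)\lesssim\int\frac{d\sigma(z_3)}{\max(\rho,|z_3-z_1|)^2}
=\int_\rho^\infty\frac{2\,\sigma(B(z_1,r))}{r^3}\,dr\leq\frac{2c_0}\rho.$$
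By (i), we can only increase the integral in \eqref{eqfub} by discarding the triples with no bad pair. Using the symmetry of $p$, we obtain
\begin{align*}
\|k_\ve*\sigma\|_{L^2(\sigma)}^2
&\leq\iint_{(z_1,z_2)\text{ bad}}\int|p|\,d\sigma(z_3)\,d\sigma(z_1)\,d\sigma(z_2)\\
&\lesssim c_0\int\frac{\sigma(B(z_1,\ve))}\ve\,d\sigma(z_1)+c_0\,\EE_\alpha(\sigma)
\leq c_0^2\,\|\sigma\|+c_0\,\EE_\alpha(\sigma).\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Proposition \ref{propokey}}
Consider the kernel
$$k^0(z)=\frac t{t^2+\bigl|t^2-\alpha^2|z|^2\bigr|}.$$
Its denominator is at least $\alpha^2|z|^2$, so $k^0\in\KK$. For $v\in S$ we have
$$\frac1{k^0(1,v)}=q(v):=2-\alpha^2-\alpha^2|v|^2\geq1.$$
The Hessian of $q$ is $-2\alpha^2\,\mathrm{Id}$, and thus $k^0$ is admissible.

Let $k^1=k^0+\eta k$, with $\eta>0$ small. On $S$,
$$\frac1{k^1(1,v)}=\frac{q(v)}{1+\eta\,q(v)\,k(1,v)}.$$
As $\eta\to0$, the right hand side and its derivatives up to order two converge uniformly on $S$ to those of $q$. So for some $\eta=\eta(k,\alpha)>0$ it is positive and has negative definite Hessian on $S$. Hence $k^1$ is admissible too. Since $k=(k^1-k^0)/\eta$, the estimate \eqref{eqkey} follows from Lemma \ref{lemadm} and the triangle inequality in $L^2(\sigma)$. \qed

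\begin{remark}
The following identity is not needed, but it explains the choice of $k^0$. In the plane, let $Q(z)=(2-\alpha^2)t^2-\alpha^2y^2$. For $k=k^0$ and $a,b\in G$, the expression \eqref{eqidea} equals
$$-\,\frac{\alpha^2\det(a,b)^2}{Q(a)\,Q(b)\,Q(a+b)},$$
while the squared Menger curvature of the same triangle is
$$\frac{4\det(a,b)^2}{|a|^2\,|b|^2\,|a+b|^2}.$$
So replacing the Euclidean quadratic form by a Lorentzian one reverses the sign in Melnikov's identity.
\end{remark}

\section{The method of rotations}

For $V\in G(d,n)$, $0<\alpha<1$ and a measure $\sigma$ on $\R^d$, define
$$\EE_{V,\alpha}(\sigma)=\iint_{x-x'\in K(V^\perp,\alpha)}\frac{d\sigma(x)\,d\sigma(x')}{|x-x'|\,|P_V(x-x')|^{n-1}}.$$

\begin{propo}\label{proporot}
Let $\sigma$ be a compactly supported measure on $\R^d$ such that $P_V\sigma$ has density at most $c_0$. Then
$$\sup_{\ve>0}\|\RR^n_\ve\sigma\|_{L^2(\sigma)}^2\lesssim c_0^2\,\|\sigma\|+c_0\,\EE_{V,\alpha}(\sigma),$$
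with a constant depending only on $\alpha$, $n$ and $d$.
\end{propo}

\begin{proof}
For $n=1$ this is Proposition \ref{propokey}, applied to the components of the Riesz kernel. So let $n\geq2$. We may assume that $V=\R^n\times\{0\}$, and we write $x=(u,y)\in\R^n\times\R^m$.

By the disintegration theorem, $d\sigma(u,y)=d\sigma_u(y)\,du$ for a Borel family of measures $\sigma_u$ on $\R^m$. After a change on a null set of $u$, we have $\|\sigma_u\|\leq c_0$ for all $u$, and $\sigma_u=0$ for $|u|$ large. Given $\omega\in S^{n-1}$ and $w\in\omega^\perp\subset\R^n$, define a finite measure on $\R^{1+m}$ by
$$d\sigma_{\omega,w}(t,y)=d\sigma_{w+t\omega}(y)\,dt.$$
It satisfies $\sigma_{\omega,w}(B(z,r))\leq2c_0r$ for all $z$ and $r$. For each $\omega$ and each Borel function $F\geq0$, Fubini's theorem gives
\begin{equation}\label{eqslice}
\int F\,d\sigma=\int_{\omega^\perp}\int F(w+t\omega,y)\,d\sigma_{\omega,w}(t,y)\,dw.
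\end{equation}
For a Borel function $g$ on $\R^{1+m}$, locally bounded or non-negative, put
$$T_\omega g(u,y)=\int_\R\int g(\tau,y-y')\,d\sigma_{u-\tau\omega}(y')\,d\tau.$$
This is convolution along the slices:
\begin{equation}\label{eqconv}
T_\omega g(w+t\omega,y)=(g*\sigma_{\omega,w})(t,y).
\end{equation}
If $\Phi$ is a bounded or non-negative Borel function on $\R^d$, polar coordinates in $\R^n$ give
\begin{equation}\label{eqpolar}
\Phi*\sigma=\frac12\int_{S^{n-1}}T_\omega\Phi_\omega\,d\omega,\qquad\text{where }\Phi_\omega(t,y)=|t|^{n-1}\Phi(t\omega,y).
\end{equation}

We use \eqref{eqpolar} twice. First let $\Phi$ be the truncated Riesz kernel. Then $\Phi_\omega=J_\omega h_\ve$, where $J_\omega(t,y)=(t\omega,y)$ is a linear isometry and
$$h(z)=\frac{|t|^{n-1}\,z}{|z|^{n+1}}.$$
The components of $h$ belong to $\KK$ and are smooth in $\{t>0\}$. By Cauchy--Schwarz, \eqref{eqslice}, \eqref{eqconv} and Proposition \ref{propokey},
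\begin{align*}
\|\RR^n_\ve\sigma\|_{L^2(\sigma)}^2
&\lesssim\int_{S^{n-1}}\int|T_\omega h_\ve|^2\,d\sigma\,d\omega\\
&=\int_{S^{n-1}}\int_{\omega^\perp}\|h_\ve*\sigma_{\omega,w}\|_{L^2(\sigma_{\omega,w})}^2\,dw\,d\omega\\
&\lesssim c_0^2\,\|\sigma\|+c_0\int_{S^{n-1}}\int_{\omega^\perp}\EE_\alpha(\sigma_{\omega,w})\,dw\,d\omega.
\end{align*}
Next let $\Phi(x)=\chi_{K(V^\perp,\alpha)}(x)\,|x|^{-1}|u|^{1-n}$. Then $\Phi_\omega(z)=\chi_{K_\alpha}(z)/|z|$ for $t\neq0$; the values of $\Phi$ at $u=0$ are irrelevant, since $P_V\sigma$ has no atoms. Integrating \eqref{eqpolar} against $\sigma$ and using \eqref{eqslice} and \eqref{eqconv}, we find that the last double integral equals $2\,\EE_{V,\alpha}(\sigma)$.
\end{proof}

\begin{remark}
For $n=1$, Proposition \ref{propokey} recovers the bound for Riesz transforms in \cite[Theorem 10.2]{CT}. For $n\geq2$, Proposition \ref{proporot} assumes more than that auxiliary theorem does: it requires a bounded projection, and its energy is more singular. As we shall see, both requirements can be met by choosing $V$ well, so nothing is lost in Theorem \ref{teo2}.
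\end{remark}

\section{Application to capacities}

\subsection{Analytic capacity}\label{secgamma}
We prove Theorem \ref{teo1}, with all constants depending only on $|I|$. We may assume that $\mu(E)>0$ and that the integral over $I$ is finite. Restricting $\mu$ to $E$ can only decrease this integral, so we may also assume that $\mu$ is supported on $E$. Then $\mu$ is finite, since it has a projection with compactly supported $L^2$ density. The inequality to be proved is unchanged if $\mu$ is multiplied by a positive constant. Thus we normalize so that
$$\int_I\|P_\theta\mu\|_2^2\,d\theta=\|\mu\|,$$
and we have to show that $\gamma(E)\gtrsim\|\mu\|$.

After a rotation, $I$ is centered at $0$. With $\alpha=\sin(|I|/4)$, Lemma \ref{lemcone1} gives $\EE_\alpha(\mu)\leq\|\mu\|$. Choose $\theta_0\in I$ with $\|P_{\theta_0}\mu\|_2^2\leq\|\mu\|/|I|$. By Lemma \ref{lemcheb}, there is $\sigma\leq\mu$ such that
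$$\|\sigma\|\geq\tfrac12\|\mu\|,\qquad\sigma(B(z,r))\leq\frac{4r}{|I|}\quad\text{for all $z$ and $r$}.$$
Applying Proposition \ref{propokey} to the real and imaginary parts of $1/z$, we get
$$\sup_{\ve>0}\|\CC_\ve\sigma\|_{L^2(\sigma)}^2\lesssim\|\sigma\|+\EE_\alpha(\sigma)\leq\|\sigma\|+\|\mu\|\leq3\|\sigma\|.$$
By Theorem \ref{teocap}, $\gamma(E)\gtrsim\|\sigma\|\geq\frac12\|\mu\|$. \qed

\subsection{The capacities $\Gamma_{d,n}$}
We prove Theorem \ref{teo2}, with all constants depending only on $s$, $n$ and $d$. As above, we may assume that $\mu$ is a nonzero finite measure supported on $E$, and that
$$\int_{B(V_0,s)}\|P_V\mu\|_2^2\,d\gamma_{d,n}(V)=\|\mu\|.$$
Let $\alpha$ be given by Lemma \ref{lemcone2}. If $V\in B(V_0,\alpha)$, then $K(V^\perp,\alpha)\subset K(V_0^\perp,2\alpha)$. Moreover, by rotation invariance, for $x\neq0$ we have
$$\int_{G(d,n)}|P_Vx|^{1-n}\,d\gamma_{d,n}(V)=C\,|x|^{1-n}.$$
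Here $C$ is the mean of $|P_{V_0}e|^{1-n}$ over $e\in S^{d-1}$, which is finite because $n-1<n$. So by Fubini's theorem and Lemma \ref{lemcone2},
$$\int_{B(V_0,\alpha)}\EE_{V,\alpha}(\mu)\,d\gamma_{d,n}(V)
\lesssim\iint_{x-x'\in K(V_0^\perp,2\alpha)}\frac{d\mu(x)\,d\mu(x')}{|x-x'|^n}\lesssim\|\mu\|.$$
The ball $B(V_0,\alpha)$ is contained in $B(V_0,s)$, and its measure is positive and independent of $V_0$. Hence it contains a plane $V$ with
$$\|P_V\mu\|_2^2+\EE_{V,\alpha}(\mu)\lesssim\|\mu\|.$$
By Lemma \ref{lemcheb}, there is $\sigma\leq\mu$ such that $\|\sigma\|\geq\frac12\|\mu\|$, the density of $P_V\sigma$ is $\lesssim1$, and $\sigma(B(x,r))\lesssim r^n$ for all $x$ and $r$. Proposition \ref{proporot} now gives
$$\sup_{\ve>0}\|\RR^n_\ve\sigma\|_{L^2(\sigma)}^2\lesssim\|\sigma\|+\EE_{V,\alpha}(\mu)\lesssim\|\sigma\|.$$
By Theorem \ref{teocap}, $\Gamma_{d,n}(E)\gtrsim\|\sigma\|\geq\frac12\|\mu\|$. \qed

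\end{document}
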